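\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\gh}{\mathcal{G}}
\newcommand{\ih}{\mathcal{I}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inn}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Weak amenability for linear algebraic groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

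\begin{abstract}
Let $K$ be a local field of any characteristic, $G$ a smooth connected affine $K$-group and $U$ its split unipotent radical. We prove that $G(K)$ is weakly amenable if and only if it has the weak Haagerup property. We show that this happens exactly when the irreducible components of the relative root system of $G/U$ have rank one and its coroots centralize $U$. For non-archimedean $K$ the Cowling--Haagerup constant is then equal to $1$. This extends to all local fields the classification of Cowling, Dorofaeff, Seeger and Wright, and to all linear algebraic groups the results of Haagerup and Knudby on simple Lie groups and $\RR^2\rtimes\SL_2(\RR)$. The main tool is a Mautner phenomenon for Herz--Schur multipliers. The same classification follows for arithmetic groups over global fields.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Weak amenability, introduced by M. Cowling and U. Haagerup in \cite{CH}, is one of the basic approximation properties of locally compact groups and their operator algebras. The purpose of this paper is to decide which linear algebraic groups over a local field have it. Over $\RR$ the answer took twenty years to complete. Simple groups of rank one are weakly amenable, cf. \cite{dCH} and \cite{CH}, whereas those of higher rank and $\RR^2\rtimes\SL_2(\RR)$ are not, cf. \cite{Haa16}. B. Dorofaeff \cite{Dor} treated the other irreducible representations of $\SL_2(\RR)$. M. Cowling, B. Dorofaeff, A. Seeger and J. Wright \cite{CDSW} finished the classification by treating the Heisenberg groups, through estimates for singular oscillatory integrals. Later N. Ozawa \cite{Oza}, building on \cite{OP}, found a general obstruction in terms of invariant means, which S. Knudby applied to simply connected Lie groups in \cite{KnuLie}. Over non-archimedean fields the answer is known for reductive groups, by work of R. Szwarc \cite{Szw} in rank one and of V. Lafforgue and M. de la Salle \cite{LS} and B. Liao \cite{Lia} in higher rank. To our knowledge the general case has remained open.

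Let us recall the properties in question. A locally compact group $\gh$ is \emph{weakly amenable} if the constant function $1$ is a limit, uniformly on compact sets, of a bounded net of compactly supported Herz--Schur multipliers. The infimum of the possible bounds is the Cowling--Haagerup constant $\Lambda(\gh)$. If the multipliers are only required to vanish at infinity, one obtains the \emph{weak Haagerup property} of \cite{Knu}. It follows both from weak amenability and from the Haagerup property. It is strictly weaker than weak amenability and escapes Ozawa's obstruction, as the wreath product of $\ZZ/2$ with a non-abelian free group shows, cf. \cite{OP} and \cite{CSV}. U. Haagerup and S. Knudby proved in \cite{HK} that it fails for simple Lie groups of higher rank and for $\RR^2\rtimes\SL_2(\RR)$. We know of no classification for this property, even among real algebraic groups.

Now let $G$ be a smooth connected affine group over a local field $K$. In positive characteristic the geometric unipotent radical of $G$ need not be defined over $K$, and Levi subgroups need not exist. We therefore work with the \emph{split unipotent radical} $U$, the largest normal split unipotent $K$-subgroup. The quotient $G/U$ is quasi-reductive. It has a root system $\Phi$ with respect to a maximal split torus $S$ of $G$, with coroots $\alpha^\vee\in X_*(S)$.

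\begin{thm}\label{main}
Let $K$ be a local field, $G$ a smooth connected affine $K$-group, $U$ its split unipotent radical, $S$ a maximal split torus and $\Phi=\Phi(G/U,S)$. The following are equivalent:
\begin{enumerate}
\item $G(K)$ is weakly amenable;
\item $G(K)$ has the weak Haagerup property;
\item every irreducible component of $\Phi$ has rank one, and $\langle\chi,\alpha^\vee\rangle=0$ for every $\alpha\in\Phi$ and every weight $\chi$ of $S$ in $\Lie U$.
\end{enumerate}
If $K$ is non-archimedean, these conditions are also equivalent to $\Lambda(G(K))=1$, and to the Haagerup property for $G(K)$.
\end{thm}

Smoothness and connectedness are no restriction. For any affine $K$-group of finite type, the identity component of the Zariski closure of its rational points is smooth and contains an open subgroup of finite index of them. For archimedean $K$, the equivalence of (1) and (3) is the theorem of \cite{CDSW}. The criterion for the Haagerup property is a by-product, and in characteristic zero it is due to Y. de Cornulier \cite{Cor}.

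The essential implication is (2)$\Rightarrow$(3). Multipliers are not matrix coefficients of unitary representations, so relative property (T) says nothing about them directly. They do become coefficients on amenable subgroups, a fact that already underlies \cite{Haa16}. We use it on two opposite solvable subgroups at once, and obtain the following form of the Mautner phenomenon. Here $B(N)$ denotes the Fourier--Stieltjes algebra of $N$.

\begin{thm}\label{average}
Let $\gh$ be a second countable locally compact group, $N$ a closed normal subgroup and $s\in\gh$. Let $C^+$ and $C^-$ be closed subgroups normalized by $s$, such that $s^{\pm k}cs^{\mp k}\to1$ as $k\to+\infty$ for all $c\in C^\pm$. Suppose that, for each sign, $N$, $C^\pm$ and $s$ lie in a closed amenable subgroup. Let $L$ be the closed subgroup generated by $C^+$ and $C^-$. Then there are compactly supported probability measures $\mu_n$ on $\gh$ such that the averages
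$$T_n\varphi(x)=\iint\varphi(h^{-1}xh')\,d\mu_n(h)\,d\mu_n(h'),\qquad x\in N,$$
satisfy $\|T_n\varphi\circ\inn(g)-T_n\varphi\|_{B(N)}\to0$ for every $g\in L$, uniformly for $\varphi$ in the unit ball of the Herz--Schur multipliers of $\gh$.
\end{thm}

This theorem turns the weak Haagerup property into a statement about unitary representations, which we contradict by a rigidity property of unipotent radicals. No Levi decomposition is needed, and groups of higher rank are covered by the same argument. For (3)$\Rightarrow$(1) we use the Bruhat--Tits buildings of quasi-reductive groups, due to M. Solleveld \cite{Sol} and J. Louren\c{c}o \cite{Lou}.

Finally, we deduce the corresponding result over global fields.

\begin{thm}\label{global}
Let $F$ be a global field and $G\subseteq\GL_n$ a smooth connected closed $F$-subgroup. Let $\Sigma$ be a non-empty, possibly infinite, set of places containing the archimedean ones, and $\Gamma$ the group of $\Sigma$-integral points of $G$. Then $\Gamma$ is weakly amenable if and only if it has the weak Haagerup property, if and only if $G_{F_v}$ satisfies condition \emph{(3)} of Theorem \ref{main} for all $v\in\Sigma$. If $F$ is a function field, then $\Lambda(\Gamma)=1$ in that case.
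\end{thm}

\subsection*{Leitfaden}
Section \ref{recollections} states the known results that we use. Section \ref{averages} proves Theorem \ref{average} and extracts unitary representations from it. Section \ref{rigidity} shows that condition (3) is necessary and Section \ref{trees} that it is sufficient. Section \ref{arithmetic} deals with global fields.

\subsection*{Notations}
Throughout, $K$ is a non-discrete locally compact field and $\varpi\in K$ satisfies $0<|\varpi|<1$. We write $\inn(g)x=gxg^{-1}$ and $[g,x]=gxg^{-1}x^{-1}$. Unitary representations are strongly continuous, and $L_d$ denotes the group $L$ with the discrete topology. Integrable functions on a closed subgroup are regarded as measures on the ambient group.

\section{Recollections on multipliers and algebraic groups}\label{recollections}

We collect what is needed from harmonic analysis and from the structure theory of B. Conrad, O. Gabber and G. Prasad \cite{CGP}.

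\subsection{}\label{multipliers}
Let $\gh$ be a locally compact group. The space $B(\gh)$ consists of the coefficients $\langle\pi(\cdot)\xi,\eta\rangle$ of unitary representations, normed by the minimum of $\|\xi\|\|\eta\|$. It is the dual of $C^*(\gh)$ and the predual of the enveloping von Neumann algebra $W^*(\gh)$.

A continuous function $\varphi$ is a \emph{Herz--Schur multiplier} if $\varphi(y^{-1}x)=\langle\xi(x),\eta(y)\rangle$ for some bounded continuous maps $\xi,\eta$ from $\gh$ to a Hilbert space. Its norm $\|\varphi\|$ is the infimum of $\sup\|\xi\|\sup\|\eta\|$. Translations and the inversion $\check\varphi(x)=\varphi(x^{-1})$ are isometric. Convolution with a probability measure and pull-back along a continuous homomorphism are contractive. If $\gh$ is amenable, then the multipliers coincide isometrically with $B(\gh)$. See \cite{dCH} and \cite[\S\S0--1]{CH}.

We shall use the following permanence properties, for which see \cite{CH}, \cite{Haa16} and \cite[Th. A]{Knu}.
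\begin{itemize}
\item Weak amenability and the weak Haagerup property pull back along proper homomorphisms, without increase of the constants. In particular they pass to closed subgroups.
\item Both pass to finite products, and $\Lambda(\gh_1\times\gh_2)\leq\Lambda(\gh_1)\Lambda(\gh_2)$.
\item Both pass from a lattice to a second countable ambient group.
\item Both pass, with the same constant, from an open subgroup $\mathcal H$ of finite index to $\gh$. Indeed, one averages $\varphi(\sigma(gx)^{-1}g\sigma(x))$ over $x\in\gh/\mathcal H$, where $\sigma$ is a section.
\end{itemize}
Amenable groups and automorphism groups of locally finite trees have the Haagerup property, cf. \cite{CCJJV}, and satisfy $\Lambda=1$, cf. \cite{Szw} for trees. Simple Lie groups of real rank one with finite centre are weakly amenable, cf. \cite{CH}.

\subsection{}\label{dynamic}
Let $H$ be a smooth connected affine $K$-group on which $\GG_m$ acts by conjugation through a cocharacter $\lambda$ of an ambient group. We denote by $Z_H(\lambda)$ the centralizer of $\lambda$, and by $U_H(\lambda)$ the subgroup of points $h$ with $\lim_{t\to0}\lambda(t)h\lambda(t)^{-1}=1$. The following facts are in \cite[2.1.8--2.1.12]{CGP}.

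Both groups are smooth, and their Lie algebras are the parts of $\Lie H$ of zero, resp. positive, weight. The group $U_H(\lambda)$ is split unipotent and is normalized by $Z_H(\lambda)$. If $H$ is unipotent, then the product map $U_H(-\lambda)\times Z_H(\lambda)\times U_H(\lambda)\to H$ is an isomorphism of schemes. If $R$ is a smooth connected normal subgroup stable under $\lambda$, then $U_H(\lambda)\to U_{H/R}(\lambda)$ is faithfully flat with kernel $U_R(\lambda)$. As this kernel is split, the map is surjective on $K$-points.

We also record an elementary remark.

\begin{lem}\label{commute}
Let $s$ and $c$ be elements of a Hausdorff topological group with $s^kcs^{-k}\to1$. If a subgroup $Z$ is normalized by $c$ and centralized by $s$, then it is centralized by $c$.
\end{lem}

\begin{proof}
For $z\in Z$, the element $czc^{-1}\in Z$ commutes with $s$. It therefore equals $(s^kcs^{-k})z(s^kcs^{-k})^{-1}$, which tends to $z$.
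\end{proof}

\subsection{}\label{roots}
Let $G$, $U$ and $S$ be as in Theorem \ref{main}, and put $\bar G=G/U$. The maximal split tori of any smooth connected affine group are conjugate under its rational points, and $S$ maps isomorphically onto a maximal split torus of $\bar G$. The non-zero weights of $S$ in $\Lie\bar G$ form a possibly non-reduced root system $\Phi$. The group $\bar G(K)$ is generated by $Z_{\bar G}(S)(K)$ and the rational points of the root groups. For all this, see \cite[App. C.2]{CGP}.

By \cite[Th. C.2.30]{CGP}, $\bar G$ contains a split connected reductive subgroup $G_0$ with maximal torus $S$, whose roots are the non-multipliable roots of $\Phi$. For such a root $\alpha$ we denote by $G_\alpha\subseteq G_0$ the corresponding subgroup isomorphic to $\SL_2$ or $\PGL_2$.

We shall need the following consequence of \cite{Sol}. See also \cite[Th. 1.1, \S3.2 and \S4.4]{Lou}, where the building is constructed canonically from a valuation of the root datum.

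\begin{thm}[M. Solleveld, J. Louren\c{c}o]\label{building}
Suppose that $K$ is non-archimedean. Then $\bar G(K)$ acts continuously and properly by isometries on a product $\ih\times E$, where $E$ is a Euclidean space on which it acts by translations. The space $\ih$ is a product of locally finite Euclidean buildings with $\bar G(K)$-action, one for each irreducible component of $\Phi$ and of dimension equal to its rank. The subgroup generated by the root groups acts trivially on $E$ and transitively on the chambers of $\ih$.
\end{thm}

\section{Contractions, averages and invariant states}\label{averages}

In this section we keep the notation and hypotheses of Theorem \ref{average}. In particular $N$ is amenable.

\subsection{}
For a multiplier $\varphi$ of $\gh$ and a finite complex measure $\mu$ on $\gh$, we set
$$\|\varphi\|_N=\sup_{y\in\gh}\|x\mapsto\varphi(yx)\|_{B(N)},\qquad R_\mu\varphi(g)=\int\varphi(gh)\,d\mu(h).$$
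We have $\|\varphi\|_N\leq\|\varphi\|$ and $R_{\mu*\nu}=R_\mu R_\nu$. Inversion and the automorphisms of $N$ are isometries of $B(N)$, and $yxz=yz\cdot z^{-1}xz$. Hence $\|\cdot\|_N$ is invariant under translations on both sides and under inversion. It follows that
\begin{equation}\label{module}
\|R_\mu\varphi\|_N\leq\|\mu\|\,\|\varphi\|_N .
\end{equation}
The point of this seminorm is that, on amenable subgroups containing $N$, the total variation of $\mu$ can be replaced by an operator norm.

\begin{lem}\label{operator}
Let $P$ be a closed amenable subgroup containing $N$, and $\mu$ a finite measure on $P$. Then $\|R_\mu\varphi\|_N\leq\|\varphi\|\sup_\pi\|\pi(\mu)\|$, where $\pi$ runs over the unitary representations of $P$.
\end{lem}

\begin{proof}
Fix $y\in\gh$. Since $P$ is amenable, we can write $\varphi(yh)=\langle\pi(h)\xi,\eta\rangle$ for $h\in P$, with $\|\xi\|\|\eta\|\leq\|\varphi\|$. Then $R_\mu\varphi(yx)=\langle\pi(x)\pi(\mu)\xi,\eta\rangle$ for $x\in N$.
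\end{proof}

\subsection{}
Put $m_n=\frac1n\sum_{k=1}^n\delta_{s^k}$. Let $J$ be the set of finite measures $\mu$ on $\gh$ such that
$$\lim_{n\to\infty}\ \sup_{\|\varphi\|\leq1}\|R_{\mu*m_n}\varphi\|_N=0.$$
By \eqref{module}, $J$ is a norm-closed left ideal of the measure algebra.

\begin{lem}\label{mautner}
Every $\theta\in L^1(C^\pm)$ of integral zero belongs to $J$.
\end{lem}

\begin{proof}
Let $P$ be a closed amenable subgroup containing $N$, $C^\pm$ and $s$, and let $\pi$ be a unitary representation of $P$. Expanding $\pi(\theta*m_n)\pi(\theta*m_n)^*$ gives
$$\|\pi(\theta*m_n)\|^2\leq\frac1{n^2}\sum_{k,l=1}^n\varepsilon_{k-l},\qquad\varepsilon_j=\|\pi(\theta)\pi(s^j)\pi(\theta)^*\|.$$
Taking adjoints, we see that $\varepsilon_{-j}=\varepsilon_j$. The adjoint measure $\theta^*$ has total mass zero, so
$$\theta*\delta_{s^j}*\theta^**\delta_{s^{-j}}=\int(\theta*\delta_{s^jcs^{-j}}-\theta)\,d\theta^*(c).$$
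The norm of this measure bounds $\varepsilon_j$ and does not depend on $\pi$. It tends to $0$ as $j\to\pm\infty$, the sign being that of $C^\pm$, by dominated convergence and continuity of translations in $L^1(C^\pm)$. Thus $\sup_\pi\|\pi(\theta*m_n)\|\to0$, and Lemma \ref{operator} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
Let $f\in L^1(L)$ and $c\in C^\pm$. Choose probability densities $\theta_i\in L^1(C^\pm)$ whose supports shrink to the identity. By Lemma \ref{mautner}, the measures $f*(\delta_c*\theta_i-\theta_i)$ lie in $J$. So does their limit $f*\delta_c-f$.

The elements $g\in L$ such that $f*\delta_g-f\in J$ for all $f\in L^1(L)$ form a closed subgroup. It contains $C^+$ and $C^-$, so it is all of $L$. An element of $L^\infty(L)$ annihilating all the $f*\delta_g-f$ is constant. By the Hahn--Banach theorem, $J$ therefore contains every element of $L^1(L)$ of integral zero.

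Fix a compactly supported probability density $f\in L^1(L)$ and put $\mu_n=f*m_n$. Let $g\in L$ and $\nu_n=\delta_g*\mu_n$. Since $\delta_g*f-f\in J$, there are numbers $\varepsilon_n\to0$ such that $\|R_{\nu_n-\mu_n}\varphi\|_N\leq\varepsilon_n\|\varphi\|$ for all $\varphi$. The operators $R'_\mu\varphi(x)=\int\varphi(h^{-1}x)\,d\mu(h)$ are conjugate to the $R_\mu$ under inversion, so they satisfy the same estimate. They also commute with the $R_\mu$. Now $T_n\varphi\circ\inn(g^{-1})-T_n\varphi$ is the restriction to $N$ of
$$R'_{\nu_n}R_{\nu_n}\varphi-R'_{\mu_n}R_{\mu_n}\varphi=R'_{\nu_n-\mu_n}(R_{\nu_n}\varphi)+R_{\nu_n-\mu_n}(R'_{\mu_n}\varphi).$$
Its norm in $B(N)$ is thus at most $2\varepsilon_n\|\varphi\|$.
\end{proof}

\subsection{}
We now pass from almost invariant functions to almost invariant vectors, by means of Day's convexity argument and the standard form of a von Neumann algebra.

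\begin{cor}\label{vectors}
Suppose moreover that $\gh$ has the weak Haagerup property. Then $N\rtimes L_d$ has a unitary representation $\pi$ with the following properties.
\begin{enumerate}
\item All coefficients of $\pi|_N$ vanish at infinity.
\item For every finite set $Q\subseteq L$ and every $\varepsilon>0$, there is a unit vector $\zeta$ with $\|\pi(g)\zeta-\zeta\|<\varepsilon$ for all $g\in Q$.
\end{enumerate}
\end{cor}

\begin{proof}
The closed subspace $B(N)\cap C_0(N)$ of $B(N)$ is invariant under translations on both sides. Its annihilator in $W^*(N)$ is therefore a weak-$*$ closed ideal, and it is the predual of the quotient von Neumann algebra $A$. Conjugation by $g\in L$ induces an automorphism $a_g$ of $A$.

Let $(\varphi_i)$ be a bounded net of multipliers vanishing at infinity and tending to $1$ uniformly on compact sets. As $\mu_n$ has compact support, we have $T_n\varphi_i\in A_*$ and $\lim_iT_n\varphi_i(1)=1$. Choose indices $i_n$ such that $\psi_n=T_n\varphi_{i_n}$ satisfies $\psi_n(1)\to1$. The sequence $(\psi_n)$ is bounded, so it has a weak-$*$ cluster point $\psi\in A^*$, and $\psi(1)=1$. By Theorem \ref{average}, $\psi$ is $L$-invariant. The positive part of the hermitian part of $\psi$ is non-zero, and it is $L$-invariant by uniqueness of the Jordan decomposition. Hence $A$ has an $L$-invariant state.

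Approximate this state by normal states $\omega_j$ in the weak-$*$ topology. Then $(\omega_j\circ a_g^{-1}-\omega_j)_{g\in Q}$ tends weakly to $0$ in $(A_*)^Q$. Taking convex combinations, we find a normal state $\omega$ with $\|\omega\circ a_g^{-1}-\omega\|<\varepsilon^2$ for all $g\in Q$.

By \cite{Haa75}, the automorphisms of $A$ are implemented in its standard form by a unitary representation of $\Aut(A)$. Moreover, each normal state $\omega$ is represented by a canonical unit vector $\zeta_\omega$, which depends equivariantly on $\omega$ and satisfies $\|\zeta_\omega-\zeta_{\omega'}\|^2\leq\|\omega-\omega'\|$. Let $\pi$ be the resulting representation of $N\rtimes L_d$. The coefficients of $\pi|_N$ lie in $A_*$, which gives (1). The vector $\zeta_\omega$ satisfies (2).
\end{proof}

\section{Rigidity of unipotent radicals}\label{rigidity}

This section shows that a representation as in Corollary \ref{vectors} cannot exist when a coroot acts non-trivially on a unipotent radical. The necessity of condition (3) will follow.

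\subsection{}\label{modules}
Let $M$ be the simple algebraic $\SL_2$-module over $K$ of highest weight $h>0$. If $K$ has characteristic $0$, put $K_0=K$ and $M_0=M$. In characteristic $p$, write $h=p^eh'$ with $p\nmid h'$ and put $K_0=K^{p^e}$, a closed subfield over which $K$ has finite degree. Then $M$ is the $e$-th Frobenius twist of the simple module of highest weight $h'$. It therefore has a basis of weight vectors whose $K_0$-span $M_0$ is stable under $\SL_2(K)$.

The first assertion below is an instance of the results of A. Borel and J. Tits on abstract representations, cf. \cite{BoT}. The second is proved by the argument of Furstenberg's lemma.

\begin{lem}\label{linear}
Every non-zero additive subgroup $V\subseteq M$ stable under $\SL_2(K)$ is a $K_0$-subspace, isomorphic to a direct sum of copies of $M_0$. If $V^*$ denotes its $K_0$-dual, then $\mathbb P(V^*)$ carries no $\SL_2(K)$-invariant probability measure.
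\end{lem}

\begin{proof}
Let $A\subseteq\End_{K_0}(M_0)$ be the subring generated by $\SL_2(K)$. For the first assertion it suffices to show that $A=\End_{K_0}(M_0)$. Let $x$ be a non-zero product, of maximal length, of operators $u-1$ with $u$ upper triangular unipotent. Then $ux=x=xu$ for all such $u$. The vectors of $M$ fixed by all these $u$ form the highest weight line, and the same holds in the dual of $M$. So $x$ maps the lowest weight line onto the highest one and kills the other weight spaces.

Multiplying $x$ by the standard Weyl element gives $c\epsilon\in A$, where $c\in K_0^\times$ and $\epsilon$ is the projection onto the highest weight line. Multiplying by diagonal matrices gives $t^hc\epsilon\in A$ for all $t\in K^\times$. The $h$-th powers generate $K_0$ additively, since the subgroup that they generate is open in $K_0$ and stable under multiplication by $\varpi^{-h}$. Thus $K_0\epsilon\subseteq A$. The orbits of the highest weight vectors span $M_0$ and its dual, so $A=\End_{K_0}(M_0)$.

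Suppose that $\nu$ is an invariant probability measure on $\mathbb P(V^*)$. The matrix $\mathrm{diag}(\varpi,\varpi^{-1})$ is diagonalizable on $V^*$, and its distinct eigenvalues have distinct absolute values. By Poincar\'e recurrence, $\nu$ is carried by the projectivized eigenspaces. Hence a subspace $W$ of least dimension with $\nu(\mathbb P(W))>0$ lies in an eigenspace. Distinct translates of $\mathbb P(W)$ have the same measure and meet in null sets, so there are finitely many of them. Since $\SL_2(K)$ has no proper subgroup of finite index, $W$ is stable. It then contains a copy of $M_0^*$, on which both eigenvalues $\varpi^{h}$ and $\varpi^{-h}$ occur. This is a contradiction.
\end{proof}

\subsection{}
The next lemma combines the usual criterion for relative property (T), cf. \cite{Bur} and \cite{Sha}, with Serre's argument for central extensions, cf. \cite[\S1.7]{BHV}.

\begin{lem}\label{kazhdan}
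Let a discrete group $L$ act by automorphisms on a locally compact group $N$, fixing pointwise a closed central subgroup $Z$. Suppose that $V=N/Z$ is a finite-dimensional vector space over a local field, that $L$ acts linearly on it, and that $L$ preserves no probability measure on $\mathbb P(V^*)$. Let $b\in L$. Then there are a finite set $Q\subseteq L$ and a constant $\kappa$ such that
\begin{equation}\label{gap}
\|\pi([b,x])\zeta-\zeta\|^2\leq\kappa\sum_{g\in Q}\|\pi(g)\zeta-\zeta\|^2
\end{equation}
for every $x\in N$, every unitary representation $\pi$ of $N\rtimes L$ and every unit vector $\zeta$.
\end{lem}

\begin{proof}
We claim that there are a finite set $Q\subseteq L$ and a constant $\kappa_0$ such that
$$\|\Theta\|\leq\kappa_0\max_{g\in Q}\|\sigma(g)\Theta-\Theta\|$$
for every vector $\Theta$ in a unitary representation $\sigma$ of $V\rtimes L$ without non-zero $V$-invariant vectors. Otherwise there is a net of asymptotically $L$-invariant unit vectors in such representations. Their spectral measures are probability measures on $V^*\setminus\{0\}$, asymptotically invariant in total variation. A cluster point of their images on the compact space $\mathbb P(V^*)$ would be invariant. This proves the claim.

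For an arbitrary $\sigma$, apply the claim to the component of $\Theta$ orthogonal to the $V$-invariant vectors. This gives
\begin{equation}\label{abelian}
\|\sigma(v)\Theta-\Theta\|\leq2\kappa_0\max_{g\in Q}\|\sigma(g)\Theta-\Theta\|\qquad(v\in V).
\end{equation}
Enlarge $Q$ so that it contains $b$, and put $\kappa=(8\kappa_0+2)^2$.

The inequality \eqref{gap} is a closed affine condition on the positive definite function $\langle\pi(\cdot)\zeta,\zeta\rangle$. Every normalized continuous positive definite function is a pointwise limit of convex combinations of pure ones, cf. \cite[\S C.5]{BHV}. We may thus assume that $\pi$ is irreducible. Then the central subgroup $Z$ of $N\rtimes L$ acts by scalars, and $\sigma=\pi\otimes\bar\pi$ factors through $V\rtimes L$.

Put $\varepsilon=\max_{g\in Q}\|\pi(g)\zeta-\zeta\|$ and $\Theta=\zeta\otimes\bar\zeta$. The elements of $Q$ move $\Theta$ by at most $2\varepsilon$, so \eqref{abelian} gives
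$$2-2|\langle\pi(x)\zeta,\zeta\rangle|\leq2-2|\langle\pi(x)\zeta,\zeta\rangle|^2=\|\sigma(x)\Theta-\Theta\|^2\leq(4\kappa_0\varepsilon)^2.$$
Hence there is a scalar $c$ of modulus $1$ with $\|\pi(x^{\pm1})\zeta-c^{\pm1}\zeta\|\leq4\kappa_0\varepsilon$. Applying the four factors of $bxb^{-1}x^{-1}$ in turn, the scalars cancel, and $\|\pi([b,x])\zeta-\zeta\|\leq(8\kappa_0+2)\varepsilon$.
\end{proof}

\subsection{}
We come to the basic obstruction. The extension in the next statement is not assumed to split.

\begin{propn}\label{obstruction}
Let $H$ be a smooth connected affine $K$-group and $R$ a normal split unipotent subgroup such that $H/R$ is $\SL_2$ or $\PGL_2$. Let $\lambda:\GG_m\to H$ lift a coroot of $H/R$, and suppose that $\lambda$ acts non-trivially on $\Lie R$. Then $H^{\der}(K)$ does not have the weak Haagerup property.
\end{propn}

\begin{proof}
Put $s=\lambda(\varpi)$ and $C^\pm=U_H(\pm\lambda)(K)$. Let $L$ be the closed subgroup of $H(K)$ generated by $C^+$ and $C^-$, and $\gh$ the closed subgroup generated by $L$ and $s$. By \ref{dynamic}, the image of $L$ in $(H/R)(K)$ contains that of $\SL_2(K)$. The quotient $H/H^{\der}$ is unipotent, so $\lambda$ has trivial image in it, and then so have the $C^\pm$. Thus $\gh\subseteq H^{\der}(K)$, and it suffices to treat $\gh$.

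\emph{A filtration.} Choose a faithful $H$-module with a composition series $(E_i)$. The group $R$ acts trivially on the simple quotients $\mathrm{gr}_i$. For $k\geq1$, the elements $r\in R(K)$ with $(r-1)E_i\subseteq E_{i-k}$ for all $i$ form a closed normal subgroup of $H(K)$. On this subgroup, $r\mapsto r-1$ induces an equivariant homomorphism to the $H/R$-module $\bigoplus_i\Hom(\mathrm{gr}_i,\mathrm{gr}_{i-k})$, whose kernel is the next such subgroup. We refine this filtration using composition series of these modules. We obtain closed normal subgroups
$$R(K)=N_0\supseteq N_1\supseteq\dots\supseteq N_l=1$$
of $H(K)$, together with continuous equivariant injections of $N_j/N_{j+1}$ into simple $\SL_2$-modules $M_j$. Let $V_j\subseteq M_j$ be the images.

By hypothesis and \ref{dynamic}, some $r\neq1$ in $R(K)$ is contracted by $s$ or by $s^{-1}$. If $r\in N_j\setminus N_{j+1}$, then $V_j\neq0$ and $M_j$ is non-trivial. Fix the largest $j$ with these two properties, and put $V=V_j$. By Lemma \ref{linear}, $V$ is a vector space over a local field $K_0$.

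\emph{The group $L$ centralizes $N_{j+1}$.} By Lemma \ref{commute} it is enough to show that $\lambda(K^\times)$ centralizes $N_k$ for all $k>j$. We argue by descending induction on $k$. By the choice of $j$, the group $\lambda(K^\times)$ acts trivially on $N_k/N_{k+1}$, and by induction it acts trivially on $N_{k+1}$. For $z\in N_k$, the map $t\mapsto z^{-1}\lambda(t)z\lambda(t)^{-1}$ is therefore multiplicative on $K^\times$. By Zariski density it is a homomorphism $\GG_m\to R$, and so it is trivial.

\emph{A central extension of $V$.} Put $N=L\cap N_j$ and $Z=L\cap N_{j+1}$. Then $N$ is a closed normal subgroup of $\gh$, and $Z$ is central in $L$. By \ref{dynamic} we have $R(K)\subseteq C^-\cdot Z_R(\lambda)(K)\cdot C^+$, so $R(K)$ normalizes $L$. Hence $N$ contains $[g,x]$ for all $g\in L$ and $x\in N_j$. The image of $N$ in $V$ thus contains $\sum_{g\in\SL_2(K)}(g-1)V$, which is $V$ by Lemma \ref{linear}. By the open mapping theorem, $N/Z\cong V$ as topological groups.

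\emph{Conclusion.} Choose $b\in L$ acting non-trivially on $V$. The set $\{[b,x]:x\in N\}$ maps onto the non-zero $K_0$-subspace $(b-1)V$, so it is not relatively compact in $N$. By Lemma \ref{linear}, the action of $L_d$ on $N$ satisfies the hypotheses of Lemma \ref{kazhdan}. Let $Q$ and $\kappa$ be given by that lemma.

For each sign, $N$, $C^\pm$ and $s$ lie in the inverse image in $\gh$ of a Borel subgroup of $H/R$, which is closed and solvable. The hypotheses of Theorem \ref{average} therefore hold. Suppose that $\gh$ has the weak Haagerup property. Corollary \ref{vectors} provides a representation $\pi$ and a unit vector $\zeta$ for which the right side of \eqref{gap} is at most $1$. Then $\mathrm{Re}\,\langle\pi([b,x])\zeta,\zeta\rangle\geq\frac12$ for all $x\in N$. This is impossible, because the coefficients of $\pi|_N$ vanish at infinity.
\end{proof}

\begin{cor}\label{necessary}
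Let $G$ be as in Theorem \ref{main}. If condition \emph{(3)} fails, then $G^{\der}(K)$, and hence $G(K)$, does not have the weak Haagerup property.
\end{cor}

\begin{proof}
We use the notation of \ref{roots}. Suppose first that some coroot $\alpha^\vee$ acts non-trivially on $\Lie U$. Replacing $\alpha$ by $2\alpha$ if necessary, we may assume that $\alpha$ is non-multipliable. Proposition \ref{obstruction} then applies to the inverse image $H$ of $G_\alpha$ in $G$, with $R=U$ and $\lambda=\alpha^\vee$.

Suppose now that $\Phi$ has an irreducible component of rank at least two. Then $G_0$ has distinct simple roots $\alpha$ and $\beta$ with $\langle\beta,\alpha^\vee\rangle\neq0$. Let $R_0$ be the unipotent radical of the standard parabolic subgroup of $G_0$ whose Levi factor has roots $\pm\alpha$. It is split, and $\beta$ is a weight of $\Lie R_0$. The proposition applies to the inverse images $H$ and $R$ in $G$ of $G_\alpha\ltimes R_0$ and $R_0$, again with $\lambda=\alpha^\vee$.

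In both cases $H^{\der}(K)$ is a closed subgroup of $G^{\der}(K)$.
\end{proof}

\section{Proper actions on products of trees}\label{trees}

Throughout this section we assume that $G$ satisfies condition (3) of Theorem \ref{main}. We shall map $G(K)$ properly into a product of an amenable group and groups of rank one.

\subsection{}
For $\alpha\in\Phi$ put $C_\alpha=U_G(\alpha^\vee)(K)$. By \ref{dynamic} and condition (3), $\alpha^\vee$ centralizes $U$. By Lemma \ref{commute}, $C_\alpha$ therefore centralizes $U(K)$. Let $D_0$ be the subgroup generated by all the $C_\alpha$, and $D$ its closure. By \ref{dynamic}, the image of $D_0$ in $\bar G(K)$ is the subgroup generated by the root groups.

\begin{lem}\label{normal}
The subgroup $D$ is normal in $G(K)$.
\end{lem}

\begin{proof}
The groups $D_0$, $U(K)$ and $Z_G(S)(K)$ normalize $D_0$, so it suffices to see that they generate $G(K)$. By \ref{roots}, every element of $G(K)$ can be written as $dg$, where $d\in D_0$ and the image of $g$ in $\bar G$ centralizes $S$. Then $gSg^{-1}$ is a maximal split torus of $S\ltimes U$, so it equals $uSu^{-1}$ for some $u\in U(K)$. The element $u^{-1}g$ normalizes $S$ and centralizes its isomorphic image in $\bar G$. It thus lies in $Z_G(S)(K)$.
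\end{proof}

\subsection{}
Suppose that $K$ is non-archimedean. Then $G(K)$ acts, through $\bar G(K)$, on the building $\ih$ of Theorem \ref{building}. By condition (3), $\ih$ is a product $\mathcal T_1\times\dots\times\mathcal T_r$ of locally finite trees. In the absence of a Levi subgroup $D$ may meet $U(K)$, and we have to control this intersection.

\begin{lem}\label{proper}
The group $D$ acts properly on $\ih$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the closed subgroup of elements of $G(K)$ which centralize $U(K)$ and act trivially on $E$. It contains the $C_\alpha$. It also contains the $\alpha^\vee(\varpi)$, whose images in $\bar G(K)$ are products of elements of root groups.

The centralizer of $U(K)$ is the group of $K$-points of an algebraic subgroup of $G$. Orbits of algebraic actions over $K$ are locally closed, cf. \cite[6.15 and Appendix]{BZ}, and a locally closed subgroup is closed. So the image of this centralizer in $\bar G(K)$ is closed, and hence so is the image $\bar{\mathcal B}$ of $\mathcal B$. By Theorem \ref{building}, $\bar{\mathcal B}$ acts properly and cocompactly on the simply connected geodesic space $\ih$. It is therefore compactly presented, cf. \cite[\S8.A]{CdlH}.

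The map $\mathcal B\to\bar{\mathcal B}$ is open. We can thus choose a compactly generated open subgroup $\mathcal B_1\subseteq\mathcal B$ which maps onto $\bar{\mathcal B}$ and contains all the $\alpha^\vee(\varpi)$. As $\bar{\mathcal B}$ is compactly presented, the kernel $\mathcal B_1\cap U(K)$ is compactly generated as a normal subgroup of $\mathcal B_1$, cf. \cite[Prop. 8.A.10]{CdlH}. Being central, it is compactly generated as a group. But $U(K)$ is a closed subgroup of a group of unipotent triangular matrices, so it is an increasing union of compact open subgroups. The kernel is therefore compact, and $\mathcal B_1$ acts properly on $\ih$.

Finally, each element of $C_\alpha$ is conjugated into the open subgroup $\mathcal B_1$ of $\mathcal B$ by a power of $\alpha^\vee(\varpi)\in\mathcal B_1$. Hence $C_\alpha\subseteq\mathcal B_1$, and $D$ is a closed subgroup of $\mathcal B_1$.
\end{proof}

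\begin{propn}\label{embedding}
The group $G(K)/D$ is amenable, and the homomorphism
$$G(K)\longrightarrow G(K)/D\times\Aut(\mathcal T_1)\times\dots\times\Aut(\mathcal T_r)$$
is proper.
\end{propn}

\begin{proof}
Let $P$ be the stabilizer in $G(K)$ of a chamber of $\ih$. It is an open subgroup, and $G(K)=DP$ because $D$ is transitive on chambers. The group $P/U(K)$ acts on $E$ by translations, with compact kernel by Theorem \ref{building}. As $U(K)$ is nilpotent, $P$ is amenable, and so is its quotient $G(K)/D$.

Consider the elements of $G(K)$ whose image lies in a given compact set. They can be written as $gd$, with $g$ in a fixed compact subset of $G(K)$ and $d\in D$. The elements $d$ then move a base point of $\ih$ by a bounded amount. By Lemma \ref{proper} they lie in a compact set.
\end{proof}

\subsection{}
We can now finish the proof of the classification.

\begin{proof}[Proof of Theorem \ref{main}]
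Weak amenability and the Haagerup property each imply (2), and (2) implies (3) by Corollary \ref{necessary}. Assume (3). If $K$ is non-archimedean, then Proposition \ref{embedding} and \ref{multipliers} show that $\Lambda(G(K))=1$ and that $G(K)$ has the Haagerup property.

If $K$ is archimedean, choose a Levi subgroup containing $S$, and let $G_1,\dots,G_r$ be its isotropic almost $K$-simple factors. They have $K$-rank one. They are generated by root groups, so they centralize $U$ and are normal in $G$. The homomorphism
$$G\longrightarrow G/(G_1\cdots G_r)\times G_1^{\mathrm{ad}}\times\dots\times G_r^{\mathrm{ad}}$$
has finite kernel, hence is proper on $K$-points. The group of $K$-points of the first factor is compact modulo a closed solvable normal subgroup, so it is amenable. The other factors give simple Lie groups of real rank one, with finite centre and finitely many components. By \ref{multipliers}, $G(K)$ is weakly amenable.
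\end{proof}

Two examples in characteristic $p$ illustrate the criterion. If $K'/K$ is a non-trivial finite purely inseparable extension, the Weil restriction of $\SL_2$ from $K'$ to $K$ has $U=1$ and satisfies (3). This is so although its coroot acts non-trivially on the geometric unipotent radical. On the other hand, let $G$ be the algebraic group with $G(K)=\SL_2(W_2(K))$, where $W_2$ denotes Witt vectors of length two. It is a non-split extension of $\SL_2$ by a Frobenius twist of its Lie algebra, cf. \cite[App. A.6]{CGP}. Hence $\SL_2(W_2(K))$ does not have the weak Haagerup property.

\section{Applications to arithmetic groups}\label{arithmetic}

It remains to transfer the local result to discrete groups.

\subsection{}
An arithmetic subgroup of $G$ need not be a lattice. This is the reason for placing the obstruction of Corollary \ref{necessary} inside the derived group.

\begin{proof}[Proof of Theorem \ref{global}]
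Suppose that condition (3) holds at every $v\in\Sigma$. If $\Sigma$ is finite, then $\Gamma$ is discrete in $\prod_{v\in\Sigma}G(F_v)$, and Theorem \ref{main} gives
$$\Lambda(\Gamma)\leq\prod_{v\mid\infty}\Lambda(G(F_v))<\infty.$$
The product is $1$ if $F$ is a function field. This bound does not depend on $\Sigma$, and extension by zero from a subgroup of a discrete group preserves the multiplier norm. The bound therefore persists for infinite $\Sigma$, by passage to the directed union.

Conversely, suppose that $\Gamma$ has the weak Haagerup property, and let $v\in\Sigma$. Passing to a subgroup, we may assume that $\Sigma$ is finite and still contains $v$. The group $G^{\der}$ has no non-trivial characters, so $G^{\der}(F)$ is a lattice in the group of adelic points. This is \cite[\S5]{Bor} for number fields and \cite[Th. 1.3.6]{Con} for function fields. Consequently $\Gamma\cap G^{\der}(F)$ is a lattice in $\prod_{w\in\Sigma}G^{\der}(F_w)$. By \ref{multipliers}, $G^{\der}(F_v)$ has the weak Haagerup property. Condition (3) then holds at $v$ by Corollary \ref{necessary}.
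\end{proof}

For instance, the weak Haagerup property fails for $\mathrm{Sym}^n(\ZZ^2)\rtimes\SL_2(\ZZ)$ for every $n\geq1$, the case $n=1$ being that of \cite{HK}. It also fails for the integral Jacobi group and for $\FF_q[t]^2\rtimes\SL_2(\FF_q[t])$.

\end{document}
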